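\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\mt}{\mathfrak{t}}
\newcommand{\mz}{\mathfrak{z}}
\renewcommand{\mp}{\mathfrak{p}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\syp}{\mathfrak{sp}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title{Obstructions to positive curvature on bundles with compact holonomy}
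\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\ra M\ra B$ be a Riemannian submersion with compact holonomy from a closed manifold of positive sectional curvature onto a simply connected base. We prove that if $\pi_2(B)\neq 0$ and $\dim F>3$, then $F$ is a compact rank one symmetric space. No symmetry of the metric is assumed. This is a topological obstruction, and it applies to infinitely many simply connected homogeneous bundles which carry almost positively curved metrics of the same kind. We also prove that $F$ is a circle when $B$ is a round, or more generally a Zoll, two-sphere. Thus the Petersen--Wilhelm conjecture with compact holonomy is true over the round $S^2$, although it is now known to be false over arbitrarily close metrics.
\end{abstract}

\maketitle

\section{Introduction}

Tapp~\cite{T}, extending a theorem of Geroch~\cite{Geroch}, showed that the metrics $H\backslash((G,h)\times F)$, with $h$ left-invariant on a compact group $G$, yield no new positively curved manifolds when $\dim H<\dim G$. His proof uses a maximum principle on $G$ to show that the bundle must be fat, and then applies B\'erard-Bergery's classification~\cite{BB}. It leaves open whether the obstruction belongs to the bundle or only to these particular metrics. The question has become pressing since Brendle and Hung~\cite{BH} found positive curvature on $S^2\times S^2$ by a perturbation of a quotient metric.

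We keep just one feature of Tapp's metrics. A Riemannian submersion $\pi:M\ra B$ with fiber $F$ has \emph{compact holonomy} if $M=P\times_HF$, where $P\ra B$ is a principal bundle with compact structure group $H$, and the horizontal distribution of $\pi$ is induced by a principal connection on $P$. The connection and the metric on $B$ are arbitrary. So are the metrics on the fibers, which need not be $H$-invariant or isometric to each other. This class contains Tapp's metrics, all submersions with totally geodesic fibers, all quotients by free isometric actions, and the projections of small distance spheres onto souls.

Throughout, $M$ is closed and connected, $B$ is simply connected, and $\dim F\geq 1$. We count real projective spaces among the rank one symmetric spaces. Our main result is:

\begin{theorem}\label{T:main}
Suppose that $M$ has positive sectional curvature, that $\pi:M\ra B$ is a Riemannian submersion with compact holonomy, and that $\pi_2(B)\neq 0$. Then $F$ is diffeomorphic to a circle, to a compact rank one symmetric space, or to $SU(2)/\Gamma$ for a finite subgroup $\Gamma$. If $\dim F>3$, then $H$ acts transitively on the set of tangent directions of $F$.
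\end{theorem}

The hypothesis on $\pi_2(B)$ is automatic when $M$ is simply connected and $F$ is not. The three-dimensional exception is needed, since the Aloff--Wallach spaces are lens space bundles over $\CP^2$. Their higher-dimensional analogues are the simply connected spaces
$$M_{kl}^{4n-1}=U(n+1)/\{\diag(z^k,z^l,A)\mid z\in S^1,\ A\in U(n-1)\},\qquad \gcd(k,l)=1,$$
which fiber over $\CP^n$ with fiber $S^{2n-1}/\Z_{|k|}$ when $k\neq0$. For $kl<0$ they have metrics of Tapp's form with positive curvature on an open dense set~\cite{Wilking},\cite{QT}. Theorem~\ref{T:main} immediately gives:

\begin{cor}\label{C:lens}
If $n\geq 3$ and $|k|\geq 3$, then no positively curved metric on $M_{kl}^{4n-1}$ makes $M_{kl}^{4n-1}\ra\CP^n$ a Riemannian submersion with compact holonomy, whatever the metric on $\CP^n$ and whatever the group $H$.
\end{cor}

Petersen and Wilhelm conjectured that $\dim F<\dim B$ for every Riemannian submersion from a positively curved manifold. This was recently disproved~\cite{CGS},\cite{LP}. It fails even for the principal bundle $S^2\times SU(2)\ra S^2$ \cite{Jiang}, and the base of such an example can be taken arbitrarily close to round \cite[Sections 2--4]{LX}. Our second theorem shows that it cannot be exactly round. Recall that a metric is \emph{Zoll} if all its geodesics are simple closed curves of a common length.

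\begin{theorem}\label{T:round}
Suppose that $M$ has positive sectional curvature and that $\pi:M\ra B$ is a Riemannian submersion with compact holonomy.
\begin{enumerate}
\item[(a)] If $B$ is $S^2$ with a Zoll metric, then $F$ is a circle.
\item[(b)] If $B$ is $\CP^n$ with a Fubini--Study metric, then either $\dim F\leq 3$ or $F$ is an odd-dimensional real projective space.
\end{enumerate}
\end{theorem}

By Perelman's theorem~\cite{Perelman}, a small distance sphere about a soul is mapped onto the soul by a Riemannian submersion whose horizontal distribution comes from the normal connection. So we obtain the following statement in all codimensions. The space $S^2\times\R^3$ was studied in~\cite{T3}.

\begin{cor}\label{C:soul}
Let $B$ be a soul, of codimension $k\geq2$, in an open manifold of nonnegative curvature, and suppose that a small distance sphere about $B$ has positive curvature. If $B$ is a Zoll two-sphere, then $k=2$. If $B$ is a Fubini--Study $\CP^n$, then $k\leq 4$.
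\end{cor}

The closest earlier obstruction is due to Speran\c{c}a~\cite{Sp}, who proved that $\dim B$ is even if the holonomy is bounded. We use his dual holonomy fields, and Lemma~\ref{L:curv} with $z=0$ is his formula. That lemma is also closely related to the curvature conditions of Chaves, Derdzi\'nski and Rigas~\cite{CDR} and of Tapp~\cite{T2}. Closed geodesics of the base were used by Gonz\'alez-\'Alvaro and Guijarro~\cite{GG}, whose bounds on $\dim F$ depend on the size of the lower curvature bound of $M$. Here only its sign matters. We use a closed geodesic of index one for Theorem~\ref{T:main}. For Theorem~\ref{T:round} we move such a geodesic to its reverse and apply a Borsuk--Ulam argument.

We do not construct new positively curved manifolds, and we do not exclude positively curved metrics outside the class just described. In particular, we do not decide whether the manifolds in Corollary~\ref{C:lens} admit positive curvature at all.

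\section{Curvature formulas}\label{S:curv}

In this section we relate the curvature of $M=P\times_HF$ to the index form of a closed geodesic in $B$, where $\dim B\geq 2$. Since $B$ is simply connected, $F$ is connected, and we may assume that $H$ is connected and acts effectively on $F$. Fix an $\Ad$-invariant inner product on its Lie algebra $\mh$. We write $k_M$ and $k_B$ for unnormalized sectional curvatures.

For $\xi\in\mh$, let $\xi^*$ be the corresponding vector field on $F$. The \emph{moment} of a covector $\phi\in T_x^*F$ is the element $\mu\in\mh$ such that $\lb\mu,\xi\rb=\phi(\xi^*_x)$ for all $\xi$. Define
$$\Cone=\{\text{moments of nonzero covectors of }F\}\subset\mh.$$
This set is invariant under $\Ad_H$ and under multiplication by nonzero real numbers. It contains $0$ exactly when $H$ is not transitive on $F$. If $F=H/K$ and $\mp=\mk^\perp\subset\mh$, then
\begin{equation}\label{E:cone}
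\Cone=\Ad_H(\mp\setminus\{0\}).
\end{equation}

We regard a point $u\in P$ as a diffeomorphism from $F$ onto a fiber of $\pi$. Let $\gamma$ be a unit speed geodesic in $B$, let $u(t)$ be a horizontal lift of $\gamma$ to $P$, and let $\Omega$ be the curvature form of $P$. For $\mu\in\mh$, define a normal vector field $w_\mu$ along $\gamma$ by
$$\lb w_\mu(t),z\rb=-\tfrac12\lb\Omega(\dot u(t),\tilde z),\mu\rb,\qquad z\in T_{\gamma(t)}B,$$
where $\tilde z$ is the horizontal lift of $z$ at $u(t)$. Notice that $w_\mu$ is linear in $\mu$.

Now fix $\phi\in T_x^*F$ with moment $\mu$. The curve $c(t)=u(t)(x)$ is a horizontal geodesic of $M$. Define a vertical field $\nu$ along $c$ by
\begin{equation}\label{E:nu}
\lb\nu(t),du(t)(v)\rb=\phi(v)\qquad\text{for all }v\in T_xF.
\end{equation}

\begin{lem}\label{L:curv}
If $z$ is a normal field along $\gamma$ and $Z$ is its horizontal lift along $c$, then
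$$k_M(\dot c,\nu+Z)\leq\tfrac12(|\nu|^2)''+|w_\mu|^2+2\lb\dot w_\mu,z\rb+k_B(\dot\gamma,z).$$
\end{lem}

\begin{proof}
Let $A=A_{\dot c}$ be O'Neill's tensor, viewed as a map from horizontal to vertical vectors. The vertical part of the bracket of two basic fields is given by $-\Omega$, so $A^*\nu$ is the horizontal lift of $w_\mu$. We identify the two and write $w$ for both.

A prime on a vector field denotes the covariant derivative along $c$. For a vertical or a horizontal field, a dot denotes the component of this derivative of the same type. Thus
$$V'=\dot V-A^*V\quad(V\text{ vertical}),\qquad Z'=\dot Z+AZ\quad(Z\text{ horizontal}),$$
and on horizontal fields the dot agrees with the covariant derivative of $B$.

The fields $J(t)=du(t)(v)$ are Jacobi fields which span the vertical space. They satisfy $\dot J=SJ$, where $S$ is the shape operator of the fiber, which is symmetric. Differentiating $J'=SJ-A^*J$ gives
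$$R(J,\dot c)\dot c=-J''=(AA^*-\dot S-S^2)J+(\dot A^*+2A^*S)J.$$
This identity therefore holds with any vertical vector in place of $J$. By~\eqref{E:nu}, $\lb\nu,J\rb$ is constant, so $\dot\nu=-S\nu$. Hence
$$\dot w=\dot A^*\nu-A^*S\nu,\qquad \tfrac12(|\nu|^2)''=-\lb\dot S\nu,\nu\rb+2|S\nu|^2.$$
It follows that
\begin{align*}
k_M(\dot c,\nu)&=\tfrac12(|\nu|^2)''+|w|^2-3|S\nu|^2,\\
\lb R(\nu,\dot c)\dot c,Z\rb&=\lb\dot w,z\rb+3\lb S\nu,AZ\rb.
\end{align*}
O'Neill's formula says $k_M(\dot c,Z)=k_B(\dot\gamma,z)-3|AZ|^2$. Adding, we get
$$k_M(\dot c,\nu+Z)=\tfrac12(|\nu|^2)''+|w|^2+2\lb\dot w,z\rb+k_B(\dot\gamma,z)-3|S\nu-AZ|^2.\qedhere$$
\end{proof}

From now on $M$ has positive curvature, and hence so does $B$. Suppose that $\gamma$ is a closed geodesic of length $\ell$, not necessarily prime. Its index form on $\ell$-periodic normal fields is
$$I(z,z)=\int_0^\ell\big(|\dot z|^2-k_B(\dot\gamma,z)\big)\,dt.$$
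Its holonomy $h\in H$ is defined by $u(\ell)=u(0)h$. Since $u(t+\ell)=u(t)h$, the equivariance of $\Omega$ gives
\begin{equation}\label{E:shift}
w_\mu(t+\ell)=w_{\Ad_h\mu}(t).
\end{equation}

\begin{lem}\label{L:neg}
If $\mu\in\Cone$ and $z$ is an $\ell$-periodic normal field with $\dot z=w_\mu$, then $I(z,z)<0$.
\end{lem}

\begin{proof}
Choose $\phi\neq0$ with moment $\mu$, and let $\kappa>0$ be a lower bound for the sectional curvature of $M$. Since $\dot z=w_\mu$, Lemma~\ref{L:curv} gives
$$\kappa|\nu|^2\leq\frac{d}{dt}\Big(\tfrac12(|\nu|^2)'+2\lb\dot z,z\rb\Big)-\big(|\dot z|^2-k_B(\dot\gamma,z)\big).$$
The function $|\nu(t)|^2$ need not be periodic. However, by~\eqref{E:nu} it is the value at $u(t)$ of a fixed smooth positive function on the compact manifold $P$. So it is bounded below by some $\delta>0$, and its derivative is bounded. Integrate over $[0,N\ell]$, divide by $N$, and let $N\ra\infty$. The result is $\kappa\delta\ell\leq-I(z,z)$.
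\end{proof}

\begin{lem}\label{L:m}
Suppose that $\gamma$ has index at most one, and let $\mz\subset\mh$ be the fixed space of $\Ad_h$. Then some linear function $m:\mz\ra\R$ has no zero on $\Cone\cap\mz$. If $\gamma$ has a periodic parallel unit normal field $e$, one can take
$$m(\mu)=\int_0^\ell\lb w_\mu,e\rb\,dt.$$
\end{lem}

\begin{proof}
For $\mu\in\mz$, the field $w_\mu$ is periodic by~\eqref{E:shift}. The equation $\dot z=w_\mu$ has a periodic normal solution if and only if $w_\mu$ is $L^2$-orthogonal to all periodic parallel normal fields. The form $I$ is negative definite on these parallel fields, so they span a space of dimension at most one.

Suppose first that $e$ exists, and that $m(\mu)=0$ for some $\mu\in\Cone\cap\mz$. Solve $\dot z=w_\mu$, and add a multiple of $e$ to $z$ to arrange that $I(z,e)=0$. By Lemma~\ref{L:neg}, $z$ and $e$ span a plane on which $I$ is negative definite. This is a contradiction.

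If there is no such $e$, the solution $z_\mu$ is unique and depends linearly on $\mu$. Since $\mz$ contains a maximal abelian subalgebra, it meets $\Cone$. Fix $\mu_0\in\Cone\cap\mz$ and define $m(\mu)=I(z_\mu,z_{\mu_0})$. A zero $\mu$ of $m$ in $\Cone\cap\mz$ would again give a negative definite plane, spanned by $z_\mu$ and $z_{\mu_0}$.
\end{proof}

\section{Proof of the main theorem}\label{S:main}

We keep the notation of the previous section.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $\pi_2(B)\neq0$, there is a nonconstant closed geodesic $\gamma$ in $B$ of index at most one. This is a standard consequence of Morse theory on the free loop space $\Lambda B$, because $\pi_1(\Lambda B,B)\cong\pi_2(B)$; see for example~\cite{BTZ}. (For a degenerate metric, approximate by bumpy ones. The min-max lengths stay bounded above and away from zero, and the index cannot increase in the limit.)

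Let $T\subset H$ be a maximal torus containing the holonomy of $\gamma$, and let $\mt$ be its Lie algebra. By Lemma~\ref{L:m},
\begin{equation}\label{E:key}
\text{some linear function $m:\mt\ra\R$ has no zero on $\Cone\cap\mt$.}
\end{equation}
In particular $0\notin\Cone$, so $F=H/K$ and~\eqref{E:cone} applies. If $\dim F=1$, then $F$ is a circle. Assume that $\dim F\geq2$. We draw two further conclusions from~\eqref{E:key}.

First, $\mp$ contains no linearly independent commuting vectors. Otherwise their span would be conjugate to a plane in $\mt$, all of whose nonzero elements lie in $\Cone$, and $m$ would vanish on one of them. So the normal homogeneous metric on $H/K$ has positive curvature.

Second, let $\Delta$ be the intersection of $\Cone$ with a closed Weyl chamber of $\mt$. We claim:
\begin{equation}\label{E:wall}
\text{some wall of the Weyl chamber is disjoint from $\Delta$.}
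\end{equation}
The map sending an element of $\mh$ to its conjugate in the closed chamber is continuous, and it carries the connected set $\mp\setminus\{0\}$ onto $\Delta$. Thus $\Delta$ is connected. The set $\Cone\cap\mt$ is the union of the translates $\rho\Delta$, where $\rho$ ranges over the Weyl group. If $\Delta$ met every wall, then $\rho\Delta$ would meet $\rho s\Delta$ for every $\rho$ and every simple reflection $s$, and so $\Cone\cap\mt$ would be connected. It is also invariant under $\mu\mapsto-\mu$, so this contradicts~\eqref{E:key}.

We now use the classification of positively curved normal homogeneous spaces, due to Berger~\cite{Berger} and Wilking~\cite{W99}; the transitive groups are listed in~\cite{WZ}. At the level of Lie algebras, $H/K$ is a rank one symmetric pair, or $G_2/SU(3)$, or $Spin(7)/G_2$, or one of the three-dimensional spaces $SU(2)$ and $U(2)/U(1)$, or one of the six types below. For each of the six we exhibit nonzero elements of $\mp$ whose conjugates in the chamber together meet every wall. We write $\omega_i$ for the fundamental weights, viewed as vectors in $\mt$. A multiple of $\omega_i$ lies on every wall other than the $i$-th, and central components play no role.

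\begin{enumerate}
\item $S^{2n-1}$ with $\mh=\su(n)$ or $\un(n)$, $n\geq3$. Take a vector in $\mp$ tangent to the Hopf circle, and its negative. These give multiples of $\omega_1$ and $\omega_{n-1}$.

\item $S^{4n-1}$ with $\mh=\syp(n)$, $\syp(n)\oplus\un(1)$ or $\syp(n)\oplus\syp(1)$, and $\CP^{2n-1}$ with $\mh=\syp(n)$, where $n\geq2$. These spaces fiber over $\mathbb{HP}^{n-1}$. A horizontal vector in $\mp$ lies in $\syp(n)$ and gives a multiple of $\omega_2$, so it accounts for every wall of $\mh$ but the second wall of $\syp(n)$. The $\syp(n)$-component of a vertical vector gives a multiple of $\omega_1$, which lies on that wall.

\item $S^{15}=Spin(9)/Spin(7)$. The complement of $\so(8)$ in $\so(9)$ gives $\omega_1$. The complement of $\mathfrak{spin}(7)$ in $\so(8)$ consists of multiples of complex structures on $\R^8$, and gives $\omega_4$.

\item $Sp(2)/SU(2)$. Here $\mk$ is the principal $\su(2)$, which lies in the sum of $\mt$ and the simple root spaces. So $\mp$ contains the other two real root spaces. One belongs to a long root and one to a short root, and they give $\omega_1$ and $\omega_2$.

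\item $SU(5)/(Sp(2)\cdot S^1)$. The complement of $\un(4)$ in $\su(5)$ gives $i\diag(1,0,0,0,-1)$, which lies on the second and third walls. The complement of $\syp(2)$ in $\su(4)$ gives $i\diag(1,1,0,-1,-1)$, which lies on the first and fourth.

\item $(SU(3)\times SO(3))/U(2)$. The projection of $\mp$ to $\su(3)$ consists of all matrices with zero $(3,3)$ entry. It contains the matrix with zero diagonal and all other entries $i$, whose eigenvalues are $2i,-i,-i$. This matrix and its negative account for the two walls of $\su(3)$. The complement of $\un(2)$ in $\su(3)$ lies in $\mp$ and accounts for the wall of $\so(3)$.
\end{enumerate}

All six types contradict~\eqref{E:wall}. In the two three-dimensional cases, $SU(2)$ acts transitively on $F$. In each remaining case the isotropy group is transitive on the unit sphere of $\mp$. Then $F$, with its normal homogeneous metric, is two-point homogeneous, and hence is a compact rank one symmetric space~\cite{Wang}.
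\end{proof}

\section{Reversing a closed geodesic}\label{S:round}

In this section we prove Theorem~\ref{T:round}. Let $\Sigma=B$ in case (a), and let $\Sigma$ be a projective line in $B$ in case (b). In both cases $\Sigma$ is a totally geodesic two-sphere whose geodesics are simple and closed, with a common length $\ell$. Orient $\Sigma$. Along each of its geodesics, the positive unit normal $e$ in $\Sigma$ is parallel and periodic.

\begin{lem}\label{L:zoll}
The prime closed geodesics of $\Sigma$ have index one in $B$. In case \textup{(a)}, a nonzero normal Jacobi field vanishing at $t=0$ is $\ell$-periodic and has exactly one zero in $(0,\ell)$.
\end{lem}

\begin{proof}
This is classical for $\CP^n$. On a Zoll sphere all normal Jacobi fields are periodic, so the nullity of $I$ is always two, and therefore the index is constant. Some closed geodesic has index at most one, as in Section~\ref{S:main}, and the underlying prime geodesic has no larger index. Since $I(e,e)<0$, the index is one.

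The zeros of a nonzero normal Jacobi field are simple, so their number in a period is even. The restrictions of the field to the intervals between consecutive zeros span a space on which $I$ vanishes identically. The dimension of such a space is at most the index plus the nullity, which is three. So there are exactly two zeros in a period.
\end{proof}

Assume from now on that $\dim F\geq2$. When $H$ is transitive on the tangent directions of $F$, we enlarge the structure group to the identity component of the isometry group of the symmetric space $F$. This does not change the metric on $M$. Fix a maximal torus $T\subset H$ and identify roots with vectors in $\mt$. By Section~\ref{S:main}, we are in one of two situations.

\smallskip
\noindent\emph{Type I.} Either $\mh$ is $\su(2)$ or $\un(2)$ and $\dim F\leq3$, or $\mh$ is $\su(n)$, $\syp(n)$ with $n\geq3$, or $\mathfrak{f}_4$, and $F$ is the corresponding projective space. Then $\Cone$ contains all short roots, where every root counts as short if there is only one length. The short roots form an irreducible root system, of type $A_1$, $A_{n-1}$, $D_n$ or $D_4$ respectively.

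\smallskip
\noindent\emph{Type II.} $\mh=\so(N)$ with $N\geq4$, and $F$ is $S^{N-1}$ or $\RP^{N-1}$. Then $\Cone$ contains the standard basis vectors $\pm e_i$ of $\mt$. The roots are $\pm e_i\pm e_j$, together with $\pm e_i$ if $N$ is odd.
\smallskip

Call $h\in H$ \emph{regular} if the fixed space of $\Ad_h$ is abelian.

\begin{lem}\label{L:reg}
We may assume that the holonomy around every prime closed geodesic of $\Sigma$ is regular.
\end{lem}

\begin{proof}
Change the connection on $P$ while keeping the metrics on $B$ and on the fibers. If the change is small, the new metric on $M$ still has positive curvature.

For one geodesic of $\Sigma$, variations of the connection supported near a short arc move its holonomy in every direction. By compactness there is a family of connections, parametrized by a small ball $V$ in a finite-dimensional vector space, such that the holonomy map $V\ra H$ of every geodesic of $\Sigma$ is a submersion. The geodesics of $\Sigma$ are locally parametrized by two-dimensional disks $D$. The nonregular elements of $H$ form a finite union of submanifolds of codimension at least three; see~\cite[Chapter V]{BtD}. Their preimage in $D\times V$ therefore has dimension less than $\dim V$, and projects to a set of measure zero in $V$. Finitely many disks suffice, so almost every parameter has the required property.
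\end{proof}

Let $U\cong\RP^3$ be the unit tangent bundle of $\Sigma$. For $X\in U$ and $u\in P$ over the same point, let $u(t)$ be the horizontal lift, starting at $u$, of the geodesic with initial velocity $X$. Let $h(X,u)$ be its holonomy. Then
$$h(X,uk)=k^{-1}h(X,u)k,\qquad h(-X,u)=h(X,u)^{-1}.$$
By Lemma~\ref{L:reg}, $Q=\{(X,u)\mid h(X,u)\in T\}$ is a principal $N(T)$-bundle over $U$, so $Q/T\ra U$ is a covering. Parallel transport lifts each orbit of the geodesic flow to a closed curve in $Q/T$, since $u(\ell)\in uT$. Such an orbit generates $\pi_1(U)=\Z_2$, being the tangent lift of a simple closed curve. So the covering is trivial, and each component of $Q$ is a principal $T$-bundle over $U$.

Fix a component $Q_0$. There is an element $\nu_0\in N(T)$ such that
$$\iota(X,u)=(-X,u\nu_0)$$
maps $Q_0$ to itself. Then $\nu_0^2\in T$, so $\sigma=\Ad_{\nu_0}|_{\mt}$ is an element of the Weyl group with $\sigma^2=1$.

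For $u\in P$ over $\Sigma$, let $f(u)\in\mh$ be the value of $-\frac12\Omega$ on the horizontal lift at $u$ of an oriented orthonormal basis of $T\Sigma$. Then $f(uk)=\Ad_k^{-1}f(u)$ and $\lb w_\mu(t),e\rb=\lb f(u(t)),\mu\rb$. For $q=(X,u)\in Q_0$ and $\mu\in\mt$, define
$$m_q(\mu)=\int_0^\ell\lb f(u(t)),\mu\rb\,dt.$$
By Lemmas~\ref{L:m} and~\ref{L:zoll}, $m_q(\mu)\neq0$ for $\mu\in\Cone\cap\mt$. Since $Q_0$ is connected, its sign $\epsilon(\mu)$ does not depend on $q$. The lift associated with $\iota q$ is $u(-t)\nu_0$, and the integrand is periodic, so $m_{\iota q}(\mu)=m_q(\sigma\mu)$. Therefore
\begin{equation}\label{E:sign}
\epsilon(\sigma\mu)=\epsilon(\mu)\qquad\text{for all }\mu\in\Cone\cap\mt.
\end{equation}
In Type I, the short roots with $\epsilon>0$ form a positive system for the short root system, and $\sigma$ preserves it. In Type II, choose the signs of the $e_i$ so that $\epsilon(e_i)>0$. Then $\sigma$ permutes the $e_i$. Since $\sigma^2=1$ and the rank is at least two, we may number them so that $\sigma$ preserves $\{e_1,e_2\}$, and exchanges $e_1$ and $e_2$ if $\sigma\neq1$.

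Finally, write the value of a root $\alpha$ on $h(q)$ as $\exp(i\theta_\alpha(q))$. By regularity we can take $\theta_\alpha:Q_0\ra(0,2\pi)$ continuous. Since $h(\iota q)=\nu_0^{-1}h(q)^{-1}\nu_0$,
\begin{equation}\label{E:angle}
\theta_\alpha(\iota q)=2\pi-\theta_{\sigma\alpha}(q).
\end{equation}
The holonomy $h(q)$ and the angles $\theta_\alpha$ are unchanged by the action of $T$ on $Q_0$, so they are functions on $U$.

\begin{proof}[Proof of Theorem~\ref{T:round}\,\textup{(b)}]
We first show:
\begin{equation}\label{E:pair}
\text{$\sigma$ preserves no pair of roots $\{\alpha,\beta\}$ whose sum is a root.}
\end{equation}
The function $\theta_\alpha+\theta_\beta-\theta_{\alpha+\beta}$ is continuous with values in $2\pi\Z$, so it is a constant $c$. If $\sigma$ preserved the pair, then~\eqref{E:angle} would give $c=2\pi-c$, which is impossible.

Consider Type I. By~\eqref{E:sign}, the linear function $m_0=m_q+m_q\circ\sigma$ is $\sigma$-invariant and vanishes on no short root. For $\su(n)$ with $n\geq3$, this forces $\sigma=1$, contradicting~\eqref{E:pair}. For $\syp(n)$, the numbers $|m_0(e_i)|$ are distinct, so $\sigma$ at most changes the sign of one coordinate, say the last. Then the pair $\{e_1+e_n,e_1-e_n\}$ contradicts~\eqref{E:pair}. For $\mathfrak{f}_4$, $\sigma$ acts on the Dynkin diagram $D_4$ of the short roots with order at most two. It fixes the central node and one of its neighbors, which again contradicts~\eqref{E:pair}. So $\dim F\leq3$ in Type I.

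Consider Type II with $N\geq5$. If $N$ is odd, the pair $\{e_1,e_2\}$ contradicts~\eqref{E:pair}. It remains to exclude $F=S^{N-1}$ with $N\geq6$ even. Here $H=SO(N)$, and $\sigma\neq1$ by~\eqref{E:pair}, so $\sigma$ exchanges $e_1$ and $e_2$. These are characters of $T$. Their values on the holonomy are functions $\chi_1,\chi_2:U\ra S^1$ with $\chi_2(X)=\chi_1(-X)^{-1}$. Since $\pi_1(U)$ is finite, $\chi_1=\exp(i\varphi)$ for a continuous real function $\varphi$. The odd function $\varphi(X)-\varphi(-X)$ vanishes somewhere, and there $\chi_1\chi_2=1$. As $e_1+e_2$ is a root, this contradicts regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:round}\,\textup{(a)}]
We must derive a contradiction from $\dim F\geq2$. Normal fields along a geodesic of $B=\Sigma$ are multiples of $e$, and we treat them as functions.

There is a root $\alpha$ and an element $\mu_0\in\Cone\cap\mt$ such that
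$$\sigma\alpha=\alpha,\qquad \epsilon(s_\alpha\mu_0)=-\epsilon(\mu_0),$$
where $s_\alpha$ is the reflection in $\alpha$. In Type I, take $\alpha=\mu_0$ to be the highest root of the short root system, for the positive system defined by $\epsilon$. In Type II, take $\alpha=e_1+e_2$ and $\mu_0=e_1$.

Let $E\subset\mh$ be the real root plane of $\alpha$, oriented by $\alpha$. Both $\Ad_T$ and $\Ad_{\nu_0}$ preserve $E$ and its orientation. For $X\in U$, let $\tau=\tau(X)\in(0,\ell)$ be the first conjugate time. It depends continuously on $X$. By Lemma~\ref{L:zoll}, the Jacobi field vanishing at $0$ has zero set $\{0,\tau\}+\ell\Z$, so $\tau(-X)=\ell-\tau(X)$. For $q=(X,u)\in Q_0$, define $a(q),b(q)\in E$ to be the $E$-components of
$$\int_0^{\tau}f(u(t))\,dt\qquad\text{and}\qquad\int_{\tau-\ell}^0f(u(t))\,dt.$$
Then $a(\iota q)=\Ad_{\nu_0}^{-1}b(q)$ and $b(\iota q)=\Ad_{\nu_0}^{-1}a(q)$. Together with~\eqref{E:angle}, this shows that
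$$\big(\theta_\alpha-\pi,\ \det(a,b)\big)$$
defines a continuous map $U\ra\R^2$ which changes sign under $X\mapsto-X$.

This map has a zero. Otherwise it would have a continuous argument $\varphi:U\ra\R$, because $\pi_1(U)$ is finite. Then $\varphi(-X)-\varphi(X)$ would be both a constant odd multiple of $\pi$ and an odd function of $X$.

Fix $q\in Q_0$ over a zero, and let $\gamma$ be its geodesic. Since $a$ and $b$ are linearly dependent, some unit vector $\eta\in E$ is orthogonal to both. Define
$$z_1(t)=\int_0^tw_\eta(s)\,ds.$$
By the choice of $\eta$, $z_1$ vanishes at $\tau-\ell$, $0$ and $\tau$. Since $\theta_\alpha=\pi$, Equation~\eqref{E:shift} gives $w_\eta(t+\ell)=-w_\eta(t)$. So $z_1(t+\ell)+z_1(t)$ is constant, and setting $t=\tau-\ell$ shows that the constant is zero. Thus $z_1$ is antiperiodic and vanishes on $\{0,\tau\}+\ell\Z$. The index form is nonnegative on fields that vanish at two consecutive conjugate points. Hence $I_2(z_1,z_1)\geq0$, where $I_2$ is the index form of $\gamma$ traversed twice.

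The orbit of $\mu_0$ under the three-dimensional subgroup of $H$ belonging to $\alpha$ is a round two-sphere in $\mt\oplus E$. It lies in $\Cone$, its poles are $\mu_0$ and $s_\alpha\mu_0$, and its circles of latitude are parallel to $E$. Since $m_q$ has opposite signs at the poles, it vanishes at some point $\zeta\in\mt$ of the segment between them. If $r$ is the radius of the circle of latitude centered at $\zeta$, then
$$\mu=\zeta+r\eta\in\Cone.$$
The function $w_\zeta$ is $\ell$-periodic with mean zero, so it has an $\ell$-periodic primitive $z_0$ with $I(z_0,e)=0$. Since $\gamma$ has index one and $I(e,e)<0$, we have $I(z_0,z_0)\geq0$.

Now $z=z_0+rz_1$ is $2\ell$-periodic and satisfies $\dot z=w_\mu$. Periodic and antiperiodic fields are orthogonal for $I_2$, so
$$I_2(z,z)=2I(z_0,z_0)+r^2I_2(z_1,z_1)\geq0.$$
This contradicts Lemma~\ref{L:neg}, applied to $\gamma$ traversed twice.
\end{proof}

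\end{document}
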